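\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\begin{document}

\title{\sc K\"ahler--Einstein Metrics on Moduli Spaces of Parabolic Bundles
of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the moduli space of rank $r$ vector bundles with fixed determinant
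on an elliptic curve, with a line in the fibre at each of $m$ marked points and
with the anticanonical parabolic weights. We prove that for all $r,m\geq 3$ and
every degree, $X$ carries a K\"ahler--Einstein metric if the pointed curve is
general. The same holds on the projective line if two complete flags are added
to the $m$ lines. The proof degenerates $X$, together with an automorphism of
order $r$, to a toric Fano variety on which this automorphism fixes no nonzero
vector field.
\end{abstract}

\section{Introduction}

Let $X$ be a Fano variety, that is, a normal complex projective variety with klt
singularities and ample anticanonical class. A K\"ahler--Einstein metric on $X$
exists exactly when $X$ is K-polystable \cite{Ber,Li,LXZ}. This condition
involves all degenerations of $X$, and it is hard to check for a given variety
of large dimension with few automorphisms.

Moduli spaces of vector bundles with fixed determinant on a curve are classical
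varieties of this kind. Their K-stability is the subject of
\cite[Question 1.3]{Ke} and \cite[Problem 9]{XZ}. For rank two, odd degree and
genus at least three, Keller proved K-stability for a general curve by a
degeneration argument \cite{Ke}, and Cheltsov and Ross have recently proved it
for every curve \cite{CR}. Moduli spaces of parabolic bundles also have Fano
models, obtained for the anticanonical weights (see e.g. \cite{MY}), and the
same question arises for them. Apart from homogeneous and toric cases, we know
of no published answer in rank greater than two.

Here we treat two series of parabolic moduli spaces in which the rank is
arbitrary. Fix integers $r,m\geq 3$ and let $\cB$ be one of the following
smooth irreducible stacks.

\begin{itemize}
\item[(A)] The curve $C$ has genus one and distinct marked points
$p_1,\ldots,p_m$. The stack $\cB$ parametrizes bundles $E$ of rank $r$ with
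fixed determinant of degree $d$, together with lines $\ell_i\subset E_{p_i}$.
Its dimension is $n=m(r-1)$.
\item[(B)] The curve $C=\PP^1$ has distinct marked points
$0,\infty,p_1,\ldots,p_m$. The stack $\cB$ parametrizes bundles $E$ of rank $r$
with trivialized determinant, together with lines $\ell_i\subset E_{p_i}$ and
complete flags in $E_0$ and $E_\infty$. Its dimension is $n=(m-1)(r-1)$. In
this case we put $d=0$.
\end{itemize}
An elementary modification turns a hyperplane in $E_{p_i}$ into a line, so any
mixture of lines and hyperplanes is covered as well. Put
\[
 R(\cB):=\bigoplus_{k\geq 0}H^0(\cB,\omega_{\cB}^{-k}),\qquad X:=\Proj R(\cB).
\]
We call $X$ the {\bf anticanonical moduli space}. By \cite{Pa} and
\cite[\S 9]{Te}, it is the Mehta--Seshadri moduli space \cite{MS} of semistable
parabolic bundles in which each line $\ell_i$ has weight $1/2$ and each complete
flag has weights $0,1/r,\ldots,(r-1)/r$.

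\begin{theo}\label{main}
Let $r,m\geq 3$. In both cases {\rm (A)} and {\rm (B)}, and for every degree $d$
in case {\rm (A)}, the anticanonical moduli space of a general pointed curve is
a K-polystable Fano variety of dimension $n$. In particular, it carries a
K\"ahler--Einstein metric.
\end{theo}

Here ``general'' refers to a nonempty Zariski open subset of the moduli space of
pointed curves. In case (A), a subbundle of rank $r'$ and degree $d'$ containing
$m'$ of the lines has the same parabolic slope as $E$ only if
$r(2d'+m')=r'(2d+m)$. Since the stable locus is smooth, we obtain:

\begin{coro}\label{smooth}
In case {\rm (A)}, assume that $r$ and $2d+m$ are coprime. Then for a general
pointed curve $X$ is a K\"ahler--Einstein Fano manifold of dimension $m(r-1)$.
\end{coro}

Toric degenerations of parabolic moduli spaces were constructed from conformal
blocks by Manon, for $SL_2$ in \cite{M1} and, using the Pieri rule, for lines
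and hyperplanes on $\PP^1$ in \cite{M2}. As in Keller's work, we deduce
stability from a degeneration. A toric limit is never K-stable, however, and
K-polystability is not an open condition. We therefore construct a degeneration
to which an automorphism $\sigma$ of order $r$ extends. The limit is symmetric
in the sense of Batyrev and Selivanova \cite{BS}: no nontrivial character of its
torus is fixed by $\sigma$. Its quotient by $\sigma$ is K-stable, and this
property does pass to nearby fibres. The construction uses bundles on nodal
curves which are equivariant for a cyclic group, a device known from work of
Kausz \cite{Ka} and Solis \cite{So}.

The method gives no information about special pointed curves, and it would be
interesting to know whether Theorem \ref{main} holds for all of them. Nor does
it settle the question of \cite{Ke,XZ} for unpointed curves of genus at least
two, because three-point conformal blocks with arbitrary weights have
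multiplicities when $r\geq3$.

Section 2 collects the facts about K-stability and conformal blocks that we use.
The degeneration and the proof of Theorem \ref{main} occupy Section 3.
Section 4 contains examples.

\section{K-stability and conformal blocks}

We need K-stability only through the following results. Recall that a Fano
variety is K-stable if and only if it is K-polystable and has a finite
automorphism group. Both notions are invariant under extensions of algebraically
closed fields of characteristic zero. A {\em family of Fano varieties} is a flat
projective morphism to a normal base, with Fano geometric fibres and
$\Q$-Cartier relative canonical class.

\begin{theo}\label{kstab}
{\rm (i) \cite{Ber,Li,LXZ}} A Fano variety carries a K\"ahler--Einstein metric
if and only if it is K-polystable.

{\rm (ii) \cite{LZ}} Let a finite group $G$ act on a Fano variety $X$, freely in
codimension one. Then $X$ is K-polystable if and only if $X/G$ is.

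{\rm (iii) \cite{BLX,LXZ}} In a family of Fano varieties over a variety, the
points with K-stable geometric fibre form a Zariski open set.

{\rm (iv) \cite{BB}} A toric Fano variety is K-polystable if and only if the
barycenter of its anticanonical polytope is the origin.
\end{theo}

For toric manifolds, (iv) was proved in the symmetric case in \cite{BS} and in
general in \cite{WZ}.

\begin{rem}\label{formal}
{\rm Statement (iii) also applies over $\C[[t]]$. Indeed, this ring is a
filtered colimit of smooth $\C$-algebras. A family over it descends to one of
these algebras, together with a line bundle and an identification of this bundle
with a pluricanonical bundle on the relative smooth locus.}
\end{rem}

We write weights of $SL_r$ as vectors $\lambda\in\Z^r$ modulo $(1,\ldots,1)$.
Let $\varpi_1,\ldots,\varpi_{r-1}$ be the fundamental weights, $\varpi_0=0$, and
$\rho=(r-1,\ldots,1,0)$. The fusion ring of level $l$ has a basis consisting of
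the weights with $\lambda_1\geq\cdots\geq\lambda_r\geq\lambda_1-l$.

\begin{theo}\label{blocks}
{\rm (i) \cite{Pa,LS}} On the stack of quasi-parabolic $SL_r$-bundles over a
smooth pointed curve, the sections of the line bundle of level $l$ with weights
$\lambda^1,\ldots,\lambda^s$ from the above basis form the corresponding space
of conformal blocks.

{\rm (ii) \cite{TUY,Be}} In genus one, the dimension of this space is the trace
of multiplication by $\lambda^1\cdots\lambda^s$ on the fusion ring. In genus
zero, it is the coefficient of the dual of $\lambda^s$ in
$\lambda^1\cdots\lambda^{s-1}$.

{\rm (iii) (Pieri rule, \cite{GW}, see also \cite{M2})} For $0\leq e\leq l$, the
product $\lambda\cdot(e\varpi_1)$ is the sum, with coefficients $1$, of all
$\mu\in\Z^r$ such that $\sum\mu_j=\sum\lambda_j+e$ and
\[
 \lambda_r+l\geq\mu_1\geq\lambda_1\geq\mu_2\geq\cdots\geq\mu_r\geq\lambda_r .
\]
\end{theo}

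The anticanonical bundle of the stack of $SL_r$-bundles has level $2r$.
Multiplying by the relative anticanonical bundles of the flag bundles, we see
that $\omega_{\cB}^{-k}$ has level $l=2kr$, weight $kr\varpi_1$ at each $p_i$,
and weight $2k\rho$ at each complete flag. (Dualizing all weights does not
affect dimensions.) A determinant of degree $d$ is reduced to the trivial one by
an elementary modification at an auxiliary point. This inserts one more weight
$l\varpi_c$, where $c\equiv\pm d \pmod r$ with a sign that depends only on
conventions \cite[\S 9]{BL}.

Let $\Phi$ and $J$ be the operators of multiplication by $kr\varpi_1$ and by
$l\varpi_1$. Multiplication by $l\varpi_c$ is $J^c$. Hence
\begin{equation}\label{verlinde}
 h^0(\cB,\omega_{\cB}^{-k})=
 \begin{cases}
 \operatorname{tr}(\Phi^mJ^c) & \text{in case (A)},\\
 \text{the coefficient of $2k\rho$ in }\Phi^m(2k\rho) & \text{in case (B)}.
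 \end{cases}
\end{equation}
These numbers do not depend on the pointed curve.

It is convenient to write $\lambda=2k\rho+a$ and to read the indices modulo $r$.
By the Pieri rule, $J$ shifts the coordinates of $a$ cyclically. Substituting
$\mu=2k\rho+b+(k,\ldots,k)$ in the same rule, we find that $\Phi(2k\rho+a)$ is
the sum of the weights $2k\rho+b$ over all $b\in\Z^r$ with
\begin{equation}\label{pieri}
 \sum_j b_j=\sum_j a_j,\qquad b_j-a_j\geq-k,\qquad a_j-b_{j+1}\geq-k
 \qquad(j\in\Z/r).
\end{equation}
Note that (\ref{pieri}) already forces both $2k\rho+a$ and $2k\rho+b$ to belong
to the basis of the fusion ring.

\section{Main theorem}

We begin with the toric variety that will appear as the limit. Consider the
integer arrays $a=(a^i_j)$, where $0\leq i\leq m$ and $j\in\Z/r$, whose rows
$a^0,\ldots,a^m$ all have the same sum and satisfy
\[
 a^m_j=a^0_{j+d}\quad\text{in case (A)},\qquad\qquad
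 a^0=a^m=0\quad\text{in case (B)}.
\]
Let $M$ be the group of these arrays modulo the constant ones. It is a lattice
of rank $n$. We identify $M_\R$ with the space of real arrays which satisfy the
same boundary condition and whose rows have sum zero. We call a row {\em free}
unless it is $a^0$ or $a^m$ in case (B). In case (A) we regard $a^0$ and $a^m$
as a single row. Define integral linear forms
\[
 x^i_j(a):=a^i_j-a^{i-1}_j,\qquad y^i_j(a):=a^{i-1}_j-a^i_{j+1}
 \qquad(1\leq i\leq m,\ j\in\Z/r)
\]
and put
\[
 P=P_d:=\{a\in M_\R\;:\;x^i_j(a)\geq-1,\ y^i_j(a)\geq-1\ \text{for all }i,j\}.
\]
The identities
\begin{equation}\label{ident}
 \sum_jx^i_j=\sum_jy^i_j=0,\qquad x^i_j+y^i_j=a^i_j-a^i_{j+1}
\end{equation}
show that $P$ is bounded. Let $X_0$ be the toric variety of the normal fan of
$P$, and let $T$ be its torus. The cyclic shift of the index $j$ is an
automorphism $\sigma_M$ of $M$ of order $r$ which preserves $P$.

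\begin{prop}\label{toric}
{\rm (i)} The forms $x^i_j,y^i_j$ are primitive and define $2rm$ distinct facets
of $P$. Thus $X_0$ is a Fano variety with anticanonical polytope $P$.

{\rm (ii)} Let $\sigma$ be an automorphism of $X_0$ of order $r$ which
normalizes $T$ and acts on $M$ as $\sigma_M^{\pm1}$. Then $\langle\sigma\rangle$
acts freely in codimension one, and $X_0/\langle\sigma\rangle$ is K-stable.
\end{prop}

\noindent{\em Proof.}
(i) Every form contains an entry $a^i_j$ of a free row. It takes the value
$\pm1$ on the array whose only nonzero entries are $a^i_j=1$ and
$a^i_{j+1}=-1$, so it is primitive.

The entry $a^i_j$ occurs in two forms with a plus sign and in two forms with a
minus sign. Let $q\in M_\R$ have $q^i_j=-1$, the other entries of this row equal
to $1/(r-1)$, and the other rows zero. Since $r\geq3$, the point $q$ lies in
$P$, and exactly two inequalities are equalities at $q$, namely those in which
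$a^i_j$ has a plus sign. These two forms involve different neighbouring rows, at
least one of which is free because $m\geq3$. So they are linearly independent.
Therefore each of them defines a facet, and no other form defines the same
facet. The point $-q$ gives the same conclusion for the other two forms.

(ii) An array in $M_\R$ fixed by $\sigma_M$ has constant rows, so it is zero.
Hence the barycenter of $P$ is the origin, and $X_0$ is K-polystable by
\ref{kstab}(iv).

There are at least two free rows, so the fixed subspace of any nontrivial power
of $\sigma_M$ has codimension at least two. On the other hand, if a power of
$\sigma$ fixes pointwise a divisor, either meeting $T$ or contained in the
boundary, then it fixes a hyperplane of $M_\R$. Thus the action is free in
codimension one, and the quotient is K-polystable by \ref{kstab}(ii).

We claim that every nonzero $a\in M_\R$ is negative on at least two of the
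forms. Each of the $2m$ vectors $x^i(a),y^i(a)\in\R^r$ has sum zero, so it is
enough to show that two of them are nonzero. This is clear unless
$x^i(a)=y^i(a)=0$ for some $i$. In that case $a^i=0$ by (\ref{ident}). Then
there is an index $h$ for which exactly one of the rows $a^{h-1},a^h$ vanishes,
and both $x^h(a)$ and $y^h(a)$ are nonzero.

A nonzero homogeneous vector field on $T$ is the product of a character $a\in M$
and an element $\xi\in\operatorname{Lie}T$. It is regular along the divisor with
primitive normal $v$ only if $v(a)\geq0$, or $v(a)=-1$ and $\xi\in\C v$. By the
claim, it is regular on $X_0$ only if $a=0$. So the vector fields on $X_0$ form
the space $\operatorname{Lie}T$, and none of them except zero is
$\sigma$-invariant. A vector field on the quotient lifts to an invariant one on
$X_0$. Therefore the quotient has a finite automorphism group and is K-stable.
\hfill$\Box$
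\bigskip

Next we realize $X_0$ by bundles. Let $\Gamma=\mu_r$ act on $\PP^1$ by
rotations. We label the characters of $\Gamma$ by weights $j\in\Z/r$, so that
the coordinate $z$ has weight $1$, and write $\chi$ for the character of weight
$1$. We call an equivariant bundle of rank $r$ {\em regular} at a fixed point if
each weight occurs exactly once in its fibre there.

Let $\cA$ be the stack of pairs $(E,\ell)$ of the following kind: $E$ is an
equivariant bundle on $\PP^1$, regular at $0$ and $\infty$, with an equivariant
isomorphism $\det E\cong\cO\otimes\chi^{r(r-1)/2}$, and $\ell$ is a line in the
fibre at $z=1$. This stack is smooth.

Suppose that $E$ is trivial as a vector bundle. A nonzero vector $u\in\ell$ then
extends to a unique global section. Write it as $\sum_js_j$, where $s_j$ has
weight $j$, and put
\[
 \eps_j:=s_j(0),\qquad\eps'_j:=s_j(\infty).
\]
These vectors lie in the lines of weight $j$ in $E_0$ and $E_\infty$. Changing
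$u$ multiplies all of them by the same scalar.

\begin{prop}\label{line}
The stack $\cA$ has a dense open point, given by the trivial bundle with all
$s_j\neq0$, and its automorphism group is $\mu_r$. There are $2r$ points
$\xi_j,\eta_j$ $(j\in\Z/r)$ of codimension one, and all other points have
codimension at least two. Moreover:

{\rm (i)} Each of $\xi_j,\eta_j$ is the image of $\tau=0$ under a smooth map
$\A^1\to\cA$ which sends all $\tau\neq0$ to the open point. For a suitable
choice of $u$ and of frames over $\A^1$, all the vectors $\eps_h,\eps'_h$ are
constant and nonzero, with these exceptions: for $\xi_j$ the vectors
$\eps_j,\eps'_j$ are $\tau$ times a frame vector, and for $\eta_j$ the vectors
$\eps_j,\eps'_{j+1}$ are $\pm\tau^{-1}$ times a frame vector.

{\rm (ii)} An automorphism of $\xi_j$ or $\eta_j$ which is scalar on $E_0$ or on
$E_\infty$ is scalar.
\end{prop}

\noindent{\em Proof.}
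Every equivariant bundle on $\PP^1$ is a sum of equivariant line bundles. Thus
$E=\bigoplus_j\cO(n_j\infty)\otimes\chi^j$ with $\sum n_j=0$. The $j$-th summand
has weight $j$ at $0$ and weight $j+n_j$ at $\infty$. By regularity,
$w(j)=j+n_j$ is a permutation of $\Z$ belonging to the affine Weyl group of
$SL_r$.

The codimension of $E$ in the smooth stack of such bundles is the dimension of
$H^1(\operatorname{End}E)^\Gamma$. This space has a basis formed by the
monomials $z^e$, regarded as maps from the $i$-th summand to the $j$-th, with
$n_j-n_i<e<0$ and $e\equiv i-j\pmod r$. Such a monomial corresponds to the
inversion $(i,i-e)$ of $w$. So the codimension is the length of $w$. Hence the
trivial bundle is open and dense, and the bundles of codimension one correspond
to the $r$ simple reflections.

The automorphisms of the trivial bundle are diagonal. They have one open orbit
of lines and $r$ orbits $\xi_j$ of codimension one. For $\xi_j$ we take the
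family $u=(1,\ldots,\tau,\ldots,1)$ with $\tau$ in position $j$. Both assertions
are then clear.

For the $j$-th simple reflection we have $n_j=1$ and $n_{j+1}=-1$. Define a
family of bundles by frames $e_h$ on $\{z\neq\infty\}$ and $f_h$ on
$\{z\neq0\}$, both of weight $h$, related by
\[
 f_{j+1}=ze_j+\tau e_{j+1},\qquad f_j=-z^{-1}e_{j+1},\qquad
 f_h=e_h\quad(h\neq j,j+1).
\]
The transition matrix has determinant $1$, and at $\tau=0$ we obtain the
required bundle. Its automorphism group is generated by the diagonal
automorphisms and the maps $e_{j+1}\mapsto e_{j+1}+cze_j$. The line spanned by
$u=\sum_{h\neq j}e_h(1)$ has an open orbit, which defines $\eta_j$. Its
stabilizer consists of diagonal automorphisms, and this proves (ii). The
Kodaira--Spencer class of the family is $e_j\mapsto z^{-1}e_{j+1}$. It spans
$H^1(\operatorname{End}E)^\Gamma$, so the map $\A^1\to\cA$ is smooth.

Finally, $f_{j+1}$ and $e_j=z^{-1}f_{j+1}+\tau f_j$ are global sections. For
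$\tau\neq0$ we get $s_{j+1}=\tau^{-1}f_{j+1}$ and $s_j=-\tau^{-1}e_j$. Therefore
\[
 \eps_j=-\tau^{-1}e_j,\qquad\eps_{j+1}=e_{j+1},\qquad
 \eps'_j=-f_j,\qquad\eps'_{j+1}=\tau^{-1}f_{j+1}.
\]
\hfill$\Box$
\bigskip

Take $m$ copies $D_1,\ldots,D_m$ of $\PP^1$ with marked points $p_i=\{z=1\}$,
and glue $\infty\in D_i$ to $0\in D_{i+1}$. In case (A), glue also
$\infty\in D_m$ to $0\in D_1$. The group $\Gamma$ acts on the resulting curve
$D$. Let $\cB_0$ be the stack of equivariant bundles $E$ of rank $r$ on $D$,
regular at all fixed points, with lines $\ell_i\subset E_{p_i}$ and an
equivariant isomorphism
\begin{equation}\label{det}
 \det E\cong\cO(d\cdot\Gamma p_m)\otimes\chi^{r(r-1)/2}.
\end{equation}
Here $\Gamma p_m$ is the orbit of $p_m$, regarded as a divisor.

Restrict $E$ to the components, and twist the restriction to $D_m$ by
$\cO(-d\infty)$. This defines a map $\cB_0\to\cA^m$. An equivariant gluing at a
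node preserves weights and has prescribed determinant. So this map is a torsor
under a product $H$ of maximal tori of $SL_r$, one for each node. In particular,
$\cB_0$ is smooth and irreducible.

Let $\cU_0\subset\cB_0$ be the open substack on which one component lies at a
point of $\cA$ of codimension at most one and all the others lie at the open
point. Let $X_0^\circ\subset X_0$ be the union of the orbits of codimension at
most one. Both have complements of codimension at least two.

\begin{prop}\label{central}
The stack $\cU_0$ is Deligne--Mumford, and there is a surjective \'etale
morphism $\varphi_0:\cU_0\to X_0^\circ$ which is a $\mu_r$-gerbe over $T$.
Consequently,
\[
 R(\cB_0)=\bigoplus_{k\geq0}H^0(X_0,-kK_{X_0}),\qquad
 h^0(\cB_0,\omega_{\cB_0}^{-k})=|kP\cap M|.
\]
The operation $E\mapsto E\otimes\chi$ induces an automorphism $\sigma$ of $X_0$
as in {\rm\ref{toric}(ii)}.
\end{prop}

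\noindent{\em Proof.}
Suppose first that all components lie at the open point of $\cA$. Denote the
vectors attached to $D_i$ by $\eps_{i,j}$ and $\eps'_{i,j}$. For an integer
array $a$ as above put
\[
 F_a:=\prod_{i=1}^m\ \prod_{j\in\Z/r}
 (\eps'_{i,j})^{a^i_j}\,(\eps_{i,j})^{-a^{i-1}_j}.
\]
The gluing identifies the line containing $\eps'_{i,j}$ with the line containing
$\eps_{i+1,j}$. In case (A) it also identifies the line of $\eps'_{m,j}$ with
the line of $\eps_{1,j+d}$, because the generator $z^{-d}$ of $\cO(-d\infty)$ at
$\infty$ has weight $-d$. By the boundary condition, $F_a$ is therefore a
number. It does not depend on the vectors $u\in\ell_i$, since all rows have the
same sum. By (\ref{det}), constant arrays give constant functions. We fix an
additive choice of representatives for the elements of $M$.

The locus under consideration is the quotient of an $H$-torsor by $(\mu_r)^m$,
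and the diagonal $\mu_r$ is the kernel of the action. A character of $H$ is a
collection of rows in $\Z^r/\Z(1,\ldots,1)$, one for each node. It is invariant
exactly when the sums of $a^{i-1}$ and $a^i$ agree modulo $r$ for all $i$. So
the invariant characters form the lattice $M$, and the functions $F_a$ make this
locus a $\mu_r$-gerbe over $T$.

Now let the $i$-th component vary in the family of \ref{line}(i). We obtain a
smooth chart $\A^1\times H\to\cU_0$, and these charts cover $\cU_0$. On such a
chart
\[
 F_a(\tau,g)=\mathrm{const}\cdot\tau^{v(a)}g^a,
\]
where $v=x^i_j$ for $\xi_j$ and $v=y^i_j$ for $\eta_j$. By \ref{toric}(i), the
forms $v$ are precisely the primitive generators of the rays of the fan. Hence
the chart maps smoothly onto the affine toric variety of the ray $\R_{\geq0}v$.
Thus the functions $F_a$ define a smooth surjection
$\varphi_0:\cU_0\to X_0^\circ$ of relative dimension zero.

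An automorphism of an object of $\cU_0$ is scalar on all components except
possibly one. By \ref{line}(ii) it is scalar on that one too. So all stabilizers
equal $\mu_r$, and $\varphi_0$ is \'etale. In particular
$\omega_{\cU_0}=\varphi_0^*\omega_{X_0^\circ}$. A section of a power of this
bundle descends over $T$, and its regularity on $X_0^\circ$ can be checked after
the \'etale surjection $\varphi_0$. This identifies the two rings.

Tensoring with $\chi$ shifts all weights by one. It therefore sends $F_a$ to a
constant multiple of the function of the shifted array, and its $r$-th power is
the identity.
\hfill$\Box$
\bigskip

We now smooth the curve $D$ together with the action of $\Gamma$. Put
$S=\Spec\C[[t]]$ and $K=\C((t))$. In case (A), take the Tate curve with
parameter $t^m$, whose closed fibre is an $m$-gon \cite[Ch.~VII]{DR}, with
$\mu_r$ acting by translations. In case (B), take the iterated blow-up of
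$\PP^1\times S$ whose closed fibre is a chain of lines with coordinates
$tz,t^2z,\ldots,t^mz$. Extend the points $p_i$ to sections.

Let $C$ be the quotient of the geometric generic fibre by $\Gamma$. It is a
pointed curve over $\overline K$ of type (A) or (B). Each section can be moved
in a $t$-adic disc, the field $K$ has infinite transcendence degree over $\C$,
and in case (A) the $j$-invariant of $C$ is nonconstant. So we may choose the
sections in such a way that {\em $C$ lies over the generic point of the moduli
space of pointed curves}.

The next theorem provides the degeneration that we need.

\begin{theo}\label{degeneration}
There is a family of Fano varieties $\cX\to S$ whose closed fibre is $X_0$ and
whose geometric generic fibre is the anticanonical moduli space of $C$. The
automorphism $\sigma$ of $X_0$ extends to an automorphism of $\cX$ over $S$ of
order $r$.
\end{theo}

\noindent{\em Proof.}
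Let $\cB_S$ be the stack of equivariant bundles on the fibres of our family of
curves, regular at all fixed points, with lines at the $p_i$ and an isomorphism
(\ref{det}). Regularity is an open condition, and bundles on nodal curves are
unobstructed. So $\cB_S$ is smooth over $S$, with closed fibre $\cB_0$.

Its geometric generic fibre is the stack $\cB$ of the curve $C$. In case (A)
this holds because $\Gamma$ acts freely on the generic fibre. In case (B),
equivariant bundles regular at $0$ and $\infty$ are the same as bundles on the
quotient with complete flags at these points \cite{Bi}, and elementary
modifications at $0$ make the degree zero. In particular, $\cB_S$ is regular and
irreducible. Let $\omega$ be its relative canonical bundle, and put
\[
 R_k:=H^0(\cB_S,\omega^{-k}),\qquad R:=\bigoplus_{k\geq0}R_k .
\]
Tensoring with $\chi$ is an automorphism of $\cB_S$ whose $r$-th power is
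isomorphic to the identity. It acts canonically on $\omega$, and hence on $R$.

First we show that $R/tR=R(\cB_0)$. The $\C[[t]]$-module $R_k$ is torsion-free
and $t$-adically separated, and restriction gives an injection
\begin{equation}\label{restr}
 R_k/tR_k\hookrightarrow H^0(\cB_0,\omega_{\cB_0}^{-k}).
\end{equation}
The target is finite-dimensional by \ref{central}. Since $\C[[t]]$ is complete,
$R_k$ is free of finite rank. A section on the generic fibre has a pole of
finite order along the irreducible divisor $\cB_0$. So the rank of $R_k$ equals
$h^0(\cB,\omega_\cB^{-k})$, and we obtain
\begin{equation}\label{ineq}
 h^0(\cB,\omega_\cB^{-k})\leq|kP_d\cap M| .
\end{equation}
The inequalities defining $kP_d$ are exactly the conditions (\ref{pieri}) for
consecutive rows. In case (B), formula (\ref{verlinde}) therefore gives equality
in (\ref{ineq}). In case (A), since $J$ is a cyclic shift, we have
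\[
 \sum_{c\in\Z/r}\operatorname{tr}(\Phi^mJ^c)=\sum_{d\in\Z/r}|kP_d\cap M| .
\]
So the sum of the $r$ inequalities (\ref{ineq}) is an equality, and hence each
of them is. Thus (\ref{restr}) is bijective.

By Nakayama's lemma in each degree, lifts of generators of $R(\cB_0)$ generate
$R$. Hence $\cX:=\Proj R$ is flat and projective over $S$, has the required
fibres, and carries the automorphism $\sigma$. Since $X_0$ is normal, so are
$\cX$ and its geometric generic fibre.

It remains to compute $K_{\cX/S}$. Choose $e>0$ such that the $e$-th Veronese
subring of $R$ is generated by $R_e$. The sections in $R_e$ define a morphism
$\varphi$ from a neighbourhood $\cU$ of $\cU_0$ in $\cB_S$ to $\cX$. It extends
$\varphi_0$, and $\varphi^*\cO(e)=\omega^{-e}$. After shrinking $\cU$, we may
assume that $\cU$ is Deligne--Mumford and $\varphi$ is \'etale. The image
$\cX^\circ$ of $\varphi$ is open and contains $X_0^\circ$. By properness, its
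complement has codimension at least two in both fibres.

The line bundle $L=\cO(e)\otimes\omega_{\cX^\circ/S}^{e}$ has trivial pullback
to $\cU$. Divide a trivialization of $\varphi^*L$ by a rational section of $L$.
We get a rational function $f$ on $\cB_S$, which is algebraic over the function
field of $\cX$ because $\varphi$ is \'etale. Thus
$b_0f^h+b_1f^{h-1}+\cdots+b_h=0$ for some $b_i\in R_k$ with $b_0\neq0$. The
rational section $b_0f$ is then integral over $R$. As $\cB_S$ is normal, $b_0f$
lies in $R_k$, and so $f$ is a rational function on $\cX$. Therefore the
trivialization descends to a rational section of $L$. This section has neither
zeros nor poles on $\cX^\circ$, so $-eK_{\cX/S}\sim\cO(e)$. Finally, the generic
fibre is klt by inversion of adjunction.
\hfill$\Box$
\bigskip

\noindent{\bf Proof of Theorem \ref{main}.}
By \ref{toric}(ii), the group $\langle\sigma\rangle$ acts freely in codimension
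one on the closed fibre of $\cX$. By properness, the same holds on the generic
fibre. Hence $\cX/\langle\sigma\rangle\to S$ is a family of Fano varieties whose
closed fibre $X_0/\langle\sigma\rangle$ is K-stable. By \ref{kstab}(iii) and
\ref{formal}, its geometric generic fibre is K-stable.

We now pass from $\overline K$ to general complex curves. The pointed curve $C$,
the finitely generated algebra $R(\cB)$ and its automorphism $\sigma$ are
defined over a finitely generated subring of $\overline K$. Let $B$ be the
spectrum of this subring, and let $R_B$ be the resulting graded algebra. By the
choice of $C$, the variety $B$ dominates the moduli space of pointed curves.
After shrinking $B$, we may assume that:
\begin{itemize}
\item $B$ is smooth, and $R_B$ is flat with geometrically integral fibres;
\item $\Proj R_B\to B$ is a family of Fano varieties, and
$\langle\sigma\rangle$ acts on every fibre freely in codimension one;
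\item the quotients of all the fibres are K-stable, by \ref{kstab}(iii).
\end{itemize}
Then all the fibres are K-polystable by \ref{kstab}(ii).

The stacks $\cB_b$ of the curves over $b\in B$ form a smooth family with
irreducible fibres. So the poles of the generators of $R_B$, regarded as
pluri-anticanonical sections, lie over finitely many divisors of $B$, which we
remove. These generators define a dominant map from the total space of the
relative canonical bundle to $\Spec R_B$. It remains dominant on the fibre over
a general point $b$. For such $b$ the homomorphism $(R_B)_b\to R(\cB_b)$ is
injective. In each degree both sides have the dimension (\ref{verlinde}), so it
is an isomorphism. Thus the anticanonical moduli space of a general pointed
curve is a K-polystable Fano variety, and \ref{kstab}(i) provides the metric.
\hfill$\Box$

\section{Some examples}

We first illustrate Theorem \ref{main}. Then we look at the boundary case $m=2$,
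where some familiar toric manifolds appear.

\begin{exam}
{\rm In case (A) take $m=3$ and $d=-1$, so that $2d+m=1$. By \ref{smooth}, for
every $r\geq3$ a general elliptic curve with three marked points gives a
K\"ahler--Einstein Fano manifold of dimension $3r-3$. More generally, $m=2s+1$
and $d=-s$ give such manifolds of dimension $(2s+1)(r-1)$ for all $s\geq1$.}
\end{exam}

\begin{exam}
{\rm In case (B) take $r=m=3$. Then $X$ is a fourfold. A lattice point of $P$ is
a pair $(a^1,a^2)$ in which each row is zero or a root of $SL_3$. There are $13$
pairs with a zero row, and all of them lie in $P$. A pair of roots
$(e_p-e_q,\,e_u-e_v)$ lies in $P$ exactly when $v\neq p$ and $u\neq q+1$, which
gives $15$ more points. Hence $h^0(X,-K_X)=28$.}
\end{exam}

The proofs of \ref{central} and \ref{degeneration} use only that $m\geq2$ and
that each form $x^i_j,y^i_j$ is primitive and defines a facet. Different forms
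are allowed to define the same facet. If $X_0$ is smooth, it has no nontrivial
deformations \cite{BiBr}, and the general moduli space is then isomorphic to
$X_0$. This happens in the following two cases.

\begin{exam}
{\rm In case (A) take $m=2$ and $d=-1$. Then $y^2_j=x^1_j$ and
$x^2_j=y^1_{j-1}$. The map $(x^1,y^1)$ identifies $M$ with the sum of two root
lattices of $SL_r$, and $P$ with a product of two simplices. So
$X\cong\PP^{r-1}\times\PP^{r-1}$.}
\end{exam}

\begin{exam}
{\rm In case (B) take $m=2$. There is one free row, and
\[
 P=\Big\{a\in\R^r\;:\;\sum_ja_j=0,\ |a_j|\leq1\Big\}.
\]
For odd $r$ this is the polytope of the toric del Pezzo manifold of dimension
$r-1$ of Voskresenskij and Klyachko \cite{VK}, whose K\"ahler--Einstein metric
was obtained for all odd $r$ in \cite{BS}. For $r=3$ it is the del Pezzo surface
of degree six. The series (B) extends these manifolds to an arbitrary number of
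marked points.}
\end{exam}

\end{document}
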